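\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\ze{\zeta}
\newcommand\io{\iota}
\newcommand\la{\lambda}
\newcommand\ph{\varphi}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\on{\operatorname}
\newcommand\Emb{\on{Emb}}
\newcommand\Den{\on{Den}}
\newcommand\Diff{\on{Diff}}
\newcommand\Ham{\on{Ham}}
\newcommand\Flag{\on{Flag}}
\newcommand\Gr{\on{Gr}}
\newcommand\iso{\mathrm{iso}}
\newcommand\wt{\mathrm{wt}}
\newcommand\KKS{\mathrm{KKS}}
\newcommand\ham{\mathfrak{ham}}
\newcommand\X{\mathfrak X}
\newcommand\cS{\mathcal S}
\newcommand\cO{\mathcal O}
\newcommand\D{\mathcal D}
\newcommand\F{\mathcal F}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
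\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Weighted isotropic flags as coadjoint orbits:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted isotropic flag in a symplectic manifold is a chain of closed isotropic submanifolds, each carrying a volume density.
Haller and Vizman showed that the isodrastic leaves in the space of these flags are coadjoint orbits of the Hamiltonian group.
We give a short proof of their theorem.
Two explicit formulas produce a Hamiltonian function for every vector tangent to a leaf, and transitivity follows by integrating one ordinary differential equation on the symplectic manifold.
\end{abstract}

\section{Introduction}

In this article we return to the description of coadjoint orbits of the Hamiltonian group by weighted nonlinear flags, due to Haller and Vizman \cite{HV23}, with the aim of giving it a short proof.
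Their theorem extends the work of Weinstein \cite{W90} on weighted Lagrangian submanifolds and of Lee \cite{Lee} on weighted isotropic submanifolds, see also \cite{GBV}.
It covers the pointed vortex loops of \cite{CV}, and it runs parallel to earlier results on symplectic submanifolds \cite{HV04} and symplectic flags \cite{HV20}.

Let $(M,\om)$ be a symplectic manifold.
A weighted isotropic flag $x$ consists of closed isotropic submanifolds $N_1\subseteq\cdots\subseteq N_r$ of strictly increasing dimensions, and a nowhere vanishing density $\nu_j$ on each $N_j$.
It defines a functional on Hamiltonian vector fields,
\[
	J(x)\in\ham_c(M)^*,\qquad\langle J(x),X_f\rangle=\sum_{j=1}^r\int_{N_j}f\nu_j.
\]
The space of such flags carries a foliation of finite codimension, called isodrastic, and each leaf carries an explicit 2-form.
The theorem in question \cite[Theorem~3.14]{HV23} says that this form is symplectic, and that $J$ identifies the leaf with a coadjoint orbit of $\Ham_c(M)$ equipped with its Kostant--Kirillov--Souriau form (see Theorem~\ref{T:main} below).

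The main task is to show that $\Ham_c(M)$ is transitive on each leaf.
In \cite{HV23} this is deduced from the existence of local smooth sections, which are built in several stages: for a manifold with a submanifold (Lemmas~2.12 and~2.13 there), for flags by an induction through Lie subgroups of diffeomorphism groups (Proposition~2.10), for isotropic embeddings (Proposition~3.1), and finally for the associated bundle (Proposition~3.10), with the help of two general lemmas on group actions (Lemmas~A.1 and~A.2).
Closedness of the 2-form is taken from \cite{Lee}, and its kernel is computed by hand.
The same authors later showed that, once local smooth sections are available, closedness and nondegeneracy follow from equivariance and injectivity of $J$ \cite[Lemma~2.3]{HV25}.
The shortest proof we know of in the literature combines this lemma with the construction of sections just described.

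Our proof does without that construction.
The induction over the flag takes place on vector fields, where it is the single formula \eqref{E:rec}.
A second formula, \eqref{E:f}, turns the result into a Hamiltonian function, whose flow gives transitivity.
The 2-form is then handled by two applications of Stokes' theorem and two short formal arguments.
From the infinite dimensional theory we quote only standard calculus and the manifold structures needed to state the theorem.
Local smooth sections play no role in the proof, but the same formulas provide them, see the Appendix.

Several ingredients are borrowed.
The passage from vector fields to isotopies is Moser's method \cite{M65}, and correcting a primitive along a submanifold is familiar from its relative versions \cite{B74,BMPR} and from \cite[Lemma~2.13]{HV23}.
Lemma~\ref{L:ham} is an explicit form of the extension argument in \cite[Proposition~3.1]{HV23}, which goes back to \cite{W90,Lee}.
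Injectivity of $J$ is proved as in \cite[Lemma~2.5]{HV23}, and the argument for nondegeneracy is that of \cite[Lemma~2.3]{HV25}.

\section{Spaces of weighted nonlinear flags}

This section does not involve the symplectic form.
After fixing the notation, we show that a weighted flag is determined by the measure it defines, and that every variation of the weights which preserves their relative cohomology classes comes from a vector field, see Proposition~\ref{P:Z}.

Smoothness in infinite dimensions is understood as in \cite{KM}.
Thus a construction is smooth if it takes data that depend smoothly on a real parameter to results that do.

\subsection{Weighted flags as an associated bundle}

Fix closed manifolds $S_1\subseteq\cdots\subseteq S_r=S$ of dimensions $0\le k_1<\cdots<k_r$, each a submanifold of the next.
They need not be connected or orientable.
We write $\cS$ for this sequence and $\io$ for its inclusions, and we put $S_0=\emptyset$.
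Let $\Diff(\cS;\io)$ be the group of diffeomorphisms of $S$ that preserve every $S_j$, and $\X(\cS;\io)$ the space of vector fields on $S$ that are tangent to every $S_j$.
Densities are top degree forms with values in the orientation bundle.
We put
\[
	\Den(\cS):=\prod_{j=1}^r\Om^{k_j}(S_j;\cO_{S_j}),
\]
and denote by $\Den_\times(\cS)$ the open set of those $\al=(\al_j)$ for which no $\al_j$ has a zero.

Let $M$ be a manifold, $\Emb_S(M)$ the space of embeddings of $S$, and $\Gr_S(M)$ the space of their images.
The flags $(\ph(S_1),\dotsc,\ph(S_r))$ with $\ph\in\Emb_S(M)$ form a Fr\'echet manifold $\Flag_{\cS,\io}(M)$.
It is the base of a smooth principal $\Diff(\cS;\io)$ bundle with total space $\Emb_S(M)$, and it is a smooth fiber bundle over $\Gr_S(M)$, see \cite[Proposition~2.10 and Remark~2.11]{HV20}.
The manifold of \emph{weighted flags of type $(\cS,\io)$} is the associated bundle
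\[
	\Flag^\wt_{\cS,\io}(M):=\Emb_S(M)\times_{\Diff(\cS;\io)}\Den_\times(\cS).
\]
The class $q(\ph,\al)$ of a pair $(\ph,\al)$ is the weighted flag with $N_j=\ph(S_j)$ and $\nu_j=\ph_*\al_j$.
The map $q$ is a principal bundle projection \cite[37.12]{KM} for the action $(\ph,\al)\cdot g=(\ph\circ g,g^*\al)$.
Its vertical vectors at $(\ph,\al)$ are
\begin{equation}\label{E:vert}
	(T\ph\circ Z,L_Z\al),\qquad Z\in\X(\cS;\io).
\end{equation}
The group $\Diff_c(M)$ acts smoothly on weighted flags by $\psi\cdot q(\ph,\al)=q(\psi\circ\ph,\al)$.

\subsection{Weighted flags as measures}

For $x=q(\ph,\al)$ and $f\in C^\infty_c(M)$ put
\begin{equation}\label{E:Jf}
	J^f(x):=\sum_{j=1}^r\int_{N_j}f\nu_j=\sum_{j=1}^r\int_{S_j}(f\circ\ph)\,\al_j.
\end{equation}
Note that $J^f(\psi\cdot x)=J^{f\circ\psi}(x)$.

\begin{lemma}\label{L:inj}
	If $J^f(x)=J^f(x')$ for all $f\in C_c^\infty(M)$, then $x=x'$.
\end{lemma}

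\begin{proof}
	The two flags define the same signed measure $m$ on $M$.
	Away from $N_{r-1}$ it is given by $\nu_r$, which has no zeros, and $N_r\setminus N_{r-1}$ is dense in $N_r$.
	Hence $N_r=\on{supp}m=N_r'$.
	The densities $\nu_r$ and $\nu_r'$ agree on the dense subset $N_r\setminus(N_{r-1}\cup N_{r-1}')$, so they are equal.
	Subtract this term from $m$ and repeat.
\end{proof}

\subsection{Vector fields tangent to a flag}

Let $A$ be the space of all tuples $\la=(\la_j)$ such that $\la_j\in\Om^{k_j-1}(S_j;\cO_{S_j})$ pulls back to zero on $S_{j-1}$, and put
\[
	B:=dA\subseteq\Den(\cS).
\]
By Poincar\'e--Lefschetz duality, $a\in B$ if and only if each $a_j$ has integral zero over every component of $S_j\setminus S_{j-1}$.
In particular, $B$ is closed and has finite codimension.

Since $k_{j-1}<k_j$, a density on $S_j$ vanishes on vectors that are all tangent to $S_{j-1}$.
Therefore,
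\begin{equation}\label{E:zero}
	i_Y\al_j\text{ pulls back to zero on }S_{j-1},\qquad\text{for all }Y\in\X(S_{j-1}).
\end{equation}
This gives $L_Z\al=d\,i_Z\al\in B$ for $Z\in\X(\cS;\io)$.
We will see that all of $B$ is obtained in this way.

Below, a form \emph{along} a submanifold $\Sigma\subseteq N$ is a section of $(\Lambda^pT^*N\otimes\cO_N)|_\Sigma$, and $|_\Sigma$ always denotes restriction of sections, as opposed to pullback.

\begin{lemma}\label{L:K}
	Let $\Sigma$ be a closed submanifold of a closed manifold $N$, and let $\be$ be a $p$-form along $\Sigma$ that pulls back to zero on $\Sigma$.
	Then there is a form $K\be\in\Om^{p-1}(N;\cO_N)$, depending linearly and continuously on $\be$, such that $(dK\be)|_\Sigma=\be$.
\end{lemma}

\begin{proof}
	Cover $\Sigma$ by finitely many product charts $(s,y)$ in which $\Sigma=\{y=0\}$.
	Choose functions $\chi$, compactly supported in these charts, whose sum is $1$ on $\Sigma$.
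	In each chart, every monomial of $\be$ contains some $dy_l$.
	Sorting the monomials by the smallest such $l$, we write $\be=\sum_ldy_l\wedge\be_l$, where the coefficients of $\be_l$ are functions of $s$ only.
	Put
	\[
		K\be:=\sum_{\text{charts}}\chi\sum_ly_l\,\be_l.
	\]
	Along $y=0$ we have $d(\chi y_l\be_l)=\chi\,dy_l\wedge\be_l$, and these terms add up to $\be$.
\end{proof}

\begin{proposition}\label{P:Z}
	For $\al\in\Den_\times(\cS)$ and $\la\in A$ there is a vector field $Z(\al,\la)\in\X(\cS;\io)$, depending smoothly on $(\al,\la)$, such that $L_{Z(\al,\la)}\al=d\la$.
\end{proposition}

\begin{proof}
	Contraction with $\al_j$ is a bundle isomorphism $TS_j\to\Lambda^{k_j-1}T^*S_j\otimes\cO_{S_j}$.
	Let $K_j$ be the operator of Lemma~\ref{L:K} for $S_{j-1}\subseteq S_j$.
	Define $Z_j\in\X(S_j)$ recursively by $i_{Z_1}\al_1=\la_1$ and
	\begin{equation}\label{E:rec}
		i_{Z_j}\al_j=\la_j+dK_j\bigl(i_{Z_{j-1}}\al_j-\la_j|_{S_{j-1}}\bigr).
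	\end{equation}
	The form in parentheses pulls back to zero on $S_{j-1}$, by \eqref{E:zero} and the definition of $A$, so $K_j$ applies to it.
	Restricting \eqref{E:rec} to $S_{j-1}$ gives $Z_j|_{S_{j-1}}=Z_{j-1}$.
	Applying $d$ to \eqref{E:rec} gives $L_{Z_j}\al_j=d\la_j$.
	Take $Z(\al,\la):=Z_r$.
\end{proof}

\begin{example}
	Consider the curve $y=0$ in a surface with density $ds\wedge dy$, and let $Z_1=z(s)\partial_s$ and $\la_2=0$.
	Ignoring the cutoff, $K_2(z\,dy)=yz$, and \eqref{E:rec} produces the divergence free extension $Z_2=z\partial_s-yz'\partial_y$.
\end{example}

\section{Isodrastic leaves as coadjoint orbits}

From now on $(M,\om)$ is a symplectic manifold of positive dimension (in dimension zero all leaves are points).
We recall the isodrastic foliation, show that its leaves are orbits of the Hamiltonian group, and identify them with coadjoint orbits in Theorem~\ref{T:main}.

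Our conventions are $i_{X_f}\om=df$ and $\{f,g\}=\om(X_f,X_g)=df(X_g)$.
Then $X_{\{f,g\}}=-[X_f,X_g]$, which is the usual bracket on the Lie algebra of a diffeomorphism group.
The group $\Ham_c(M)$ consists of the diffeomorphisms obtained by integrating time dependent vector fields in $\ham_c(M)=\{X_f:f\in C^\infty_c(M)\}$.
Every element of $\ham_c(M)$ has a unique Hamiltonian in $C_0^\infty(M)$, the space of compactly supported functions with zero Liouville integral over each compact component of $M$.
This space is invariant under symplectomorphisms and contains all brackets of compactly supported functions.
We write $\ze_f$ for the infinitesimal generator of $X_f$ in any action.
The Kostant--Kirillov--Souriau form at a point $\xi$ of a coadjoint orbit is $\om_\KKS(\ze_f,\ze_g)=\langle\xi,X_{\{f,g\}}\rangle$.

\subsection{The isodrastic foliation}\label{SS:fol}

The isotropic submanifolds form a splitting submanifold $\Gr^\iso_S(M)$ of $\Gr_S(M)$.
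The normal vector fields $u$ along $N\in\Gr_S^\iso(M)$ for which $i_u\om$ pulls back to an exact form on $N$ are the tangent vectors of a smooth foliation of finite codimension, whose leaves are called \emph{isodrasts}, see \cite{W90} and \cite[Section~8]{Lee}.
We will not use the fact that isodrasts are Hamiltonian orbits.

Taking preimages of $\Gr^\iso_S(M)$ under the bundle projections, we obtain manifolds $\Emb_S^\iso(M)$, $\Flag^\iso_{\cS,\io}(M)$ and $\Flag^{\wt\,\iso}_{\cS,\io}(M)$.
On the first of these, the preimages of the isodrasts have tangent spaces
\[
	\D_\ph=\{u\in\Gamma(\ph^*TM):\ph^*i_u\om\text{ is exact}\}.
\]
The distribution $\D\times B$ on $\Emb_S^\iso(M)\times\Den_\times(\cS)$ is $\Diff(\cS;\io)$ invariant and contains the vertical vectors \eqref{E:vert}.
Hence it is the preimage under $Tq$ of a distribution $\bar\D$ on $\Flag^{\wt\,\iso}_{\cS,\io}(M)$, the \emph{isodrastic distribution} of \cite{HV23}.

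A local section of $\Emb^\iso_S(M)\to\Flag^\iso_{\cS,\io}(M)$ trivializes the associated bundle.
In this trivialization, $\bar\D$ is tangent to the product of two foliations, one by the preimages of the isodrasts and one by the cosets of $B$.
So $\bar\D$ defines a foliation.
Every leaf $\F$ is a connected manifold, and around each of its points it has a chart of the form
\begin{equation}\label{E:chart}
	(y,a)\mapsto q(\ph_y,\mu+a).
\end{equation}
Here $y$ and $a$ range over convex neighborhoods of zero, in a Fr\'echet space and in $B$ respectively, and $y\mapsto\ph_y\in\Emb_S^\iso(M)$ is a smooth map tangent to $\D$.

\subsection{Leaves as $\Ham_c(M)$ orbits}

The generator $\ze_f=Tq(X_f\circ\ph,0)$ lies in $\bar\D$, because $\ph^*i_{X_f}\om=d(f\circ\ph)$.
Thus $\Ham_c(M)$ preserves each leaf.
For transitivity we need a way to write down Hamiltonians.

\begin{lemma}\label{L:ham}
	Let $\ph_0\in\Emb_S(M)$.
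	Suppose $\ph$ is an embedding close to $\ph_0$, and $u\in\Gamma(\ph^*TM)$ and $h\in C^\infty(S)$ satisfy $\ph^*i_u\om=dh$.
	Then there is a function $f$ on $M$, supported in a fixed compact set and depending smoothly on $(\ph,u,h)$, such that $X_f\circ\ph=u$.
\end{lemma}

\begin{proof}
	Regard a tubular neighborhood of $\ph_0(S)$ as a vector bundle $\pi\colon E\to S$ with zero section $\ph_0$.
	Fix $\chi\in C_c^\infty(E)$ equal to $1$ on an open neighborhood $V$ of the zero section.
	For $\ph$ close to $\ph_0$ we have $\ph(S)\subseteq V$, and $\pi\circ\ph$ is a diffeomorphism.
	For $z\in E$ put $s:=(\pi\circ\ph)^{-1}(\pi(z))$.
	Then $\ph(s)$ and $z$ lie in the same fiber, so $z-\ph(s)$ is a vertical tangent vector at $\ph(s)$.
	Define
	\begin{equation}\label{E:f}
		f(z):=\chi(z)\Bigl(h(s)+\om\bigl(u(s),z-\ph(s)\bigr)\Bigr),
	\end{equation}
	and extend it by zero to $M$.
	At $\ph(s)$, the covectors $df$ and $i_u\om$ agree on vectors tangent to $\ph(S)$, since $f\circ\ph=h$.
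	They agree on vertical vectors, since the expression in parentheses is affine on each fiber with linear part $i_u\om$.
	These two kinds of vectors span $T_{\ph(s)}M$.
\end{proof}

\begin{proposition}\label{P:trans}
	For every leaf $\F$ of $\bar\D$ the following hold:
	\begin{enumerate}[(a)]
		\item Each tangent vector of $\F$ at a point $x$ is of the form $\ze_f(x)$ with $f\in C_c^\infty(M)$.
		\item The group $\Ham_c(M)$ acts transitively on $\F$.
	\end{enumerate}
\end{proposition}

\begin{proof}
	(a) Let $x=q(\ph,\al)$.
	Represent the tangent vector by $(u,d\la)$, where $\ph^*i_u\om=dh$ and $\la\in A$.
	Put $Z:=Z(\al,\la)$ and $u':=u-T\ph\circ Z$.
	As $\ph$ is isotropic, $\ph^*i_{u'}\om=dh$.
	Let $f$ be the function that Lemma~\ref{L:ham} assigns to $(\ph,u',h)$.
	Then
	\[
		(u,d\la)=(X_f\circ\ph,0)+(T\ph\circ Z,L_Z\al).
	\]
	The last term is vertical, so $Tq(u,d\la)=\ze_f(x)$.

	(b) Take a chart \eqref{E:chart} centered at $x_0\in\F$, so small that Lemma~\ref{L:ham} applies to all $\ph_y$.
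	Given a point $(y,a)$ of the chart, write $a=d\la$ with $\la\in A$, and consider the path
	\[
		x_t:=q(\ph_{ty},\mu+t\,d\la),\qquad0\le t\le1.
	\]
	Apply (a) to the velocities $(\partial_t\ph_{ty},d\la)$, using the same $\la$ for all $t$ and the primitives $h_t$ that vanish at a fixed point in each component of $S$.
	This yields functions $f_t$, smooth in $t$ and supported in a fixed compact set, with $\dot x_t=\ze_{f_t}(x_t)$.
	Let $\psi_t\in\Ham_c(M)$ be the flow of $X_{f_t}$.
	The curve $\psi_t^{-1}\cdot x_t$ has zero velocity, so $x_1=\psi_1\cdot x_0$.
	Hence all orbits in $\F$ are open.
	Since $\F$ is connected, there is only one.
\end{proof}

\subsection{The symplectic form and the moment map}

Consider vectors $(u,a)$ and $(v,b)$ in $\D_\ph\times B$ at the point $(\ph,\al)$.
Write $a=d\la$ and $b=d\ga$ with $\la,\ga\in A$, as well as $\ph^*i_u\om=dh_u$ and $\ph^*i_v\om=dh_v$.
The leafwise 2-form of \cite{HV23}, due to Weinstein and Lee for $r=1$, is
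\begin{align}
	\Om\bigl((u,a),(v,b)\bigr)
	&:=\sum_{j=1}^r\int_{S_j}\bigl(\om(u,v)\al_j-\ph^*i_u\om\wedge\ga_j+\ph^*i_v\om\wedge\la_j\bigr)\notag\\
	&\phantom{:}=\sum_{j=1}^r\int_{S_j}\bigl(\om(u,v)\al_j+h_ub_j-h_va_j\bigr).\label{E:Om}
\end{align}
The two expressions agree by Stokes' theorem, so neither depends on the choice of primitives.
Normalizing $h_u$ and $h_v$ at fixed base points, we see from \eqref{E:Om} that $\Om$ is smooth.
It is invariant under $\Diff(\cS;\io)$ and under symplectomorphisms of $M$.

\begin{lemma}\label{L:Om}
	The form $\Om$ descends to a smooth $\Ham_c(M)$ invariant 2-form $\bar\Om$ on each leaf $\F$, and
	\begin{equation}\label{E:mom}
		i_{\ze_f}\bar\Om=dJ^f,\qquad\text{for all }f\in C_c^\infty(M).
	\end{equation}
\end{lemma}

\begin{proof}
	If $(u,a)$ is the vertical vector \eqref{E:vert}, then $\om(u,v)=-L_Zh_v$ and we may take $h_u=0$.
	The integrand in \eqref{E:Om} becomes $-L_Z(h_v\al_j)$, whose integral over $S_j$ vanishes.
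	Being invariant and horizontal, $\Om$ descends.
	In a chart \eqref{E:chart}, $\bar\Om$ is the pullback of $\Om$ under $(y,a)\mapsto(\ph_y,\mu+a)$, so it is smooth.

	If $(u,a)=(X_f\circ\ph,0)$, we may take $h_u=f\circ\ph$.
	The integrand becomes $df(v)\al_j+(f\circ\ph)b_j$, so \eqref{E:Om} is the derivative of \eqref{E:Jf} in the direction $(v,b)$.
\end{proof}

Define $J\colon\F\to\ham_c(M)^*$ by $\langle J(x),X_f\rangle:=J^f(x)$, for $f\in C_0^\infty(M)$.
We can now prove the theorem of Haller and Vizman \cite[Theorem~3.14]{HV23}.

\begin{theorem}\label{T:main}
	Let $\F$ be a leaf of the isodrastic foliation on $\Flag^{\wt\,\iso}_{\cS,\io}(M)$.
	Then $\bar\Om$ is a closed and weakly nondegenerate 2-form on $\F$, and $J$ is an equivariant moment map for the action of $\Ham_c(M)$.
	Moreover, $J$ maps $\F$ bijectively onto a coadjoint orbit of $\Ham_c(M)$, and $J^*\om_\KKS=\bar\Om$.
\end{theorem}

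\begin{proof}
	Equivariance is the identity $J^f(\psi\cdot x)=J^{f\circ\psi}(x)$, and the moment map property is \eqref{E:mom}.

	Suppose $J(x)=J(x')$.
	The compact set $N_r\cup N_r'$ is nowhere dense, because isotropic submanifolds have positive codimension.
	So any $f\in C^\infty_c(M)$ can be moved into $C_0^\infty(M)$ by adding bump functions supported away from this set, which changes neither $J^f(x)$ nor $J^f(x')$.
	Lemma~\ref{L:inj} gives $x=x'$.
	By Proposition~\ref{P:trans}(b), $J$ is therefore a bijection onto a coadjoint orbit.

	From \eqref{E:mom} we get
	\begin{equation}\label{E:KKS}
		\bar\Om(\ze_f,\ze_g)=dJ^f(\ze_g)=J^{\{f,g\}}.
	\end{equation}
	By Proposition~\ref{P:trans}(a) the generators exhaust each tangent space, so \eqref{E:KKS} says that $J^*\om_\KKS=\bar\Om$.
	For the same reason $\bar\Om$ is closed, since invariance and \eqref{E:mom} give
	\[
		i_{\ze_f}d\bar\Om=L_{\ze_f}\bar\Om-d\,i_{\ze_f}\bar\Om=0.
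	\]

	Finally, consider a vector in the kernel of $\bar\Om_x$.
	Write it as $\ze_f(x)$, and let $\psi_t$ be the flow of $X_f$.
	For every $g\in C_c^\infty(M)$, by \eqref{E:KKS},
	\[
		\tfrac d{dt}J^g(\psi_t\cdot x)
		=\tfrac d{dt}J^{g\circ\psi_t}(x)
		=J^{\{g\circ\psi_t,f\}}(x)
		=\bar\Om_x(\ze_{g\circ\psi_t},\ze_f)=0.
	\]
	Lemma~\ref{L:inj} gives $\psi_t\cdot x=x$ for all $t$, and so $\ze_f(x)=0$.
\end{proof}

\begin{remark}
	In \cite{HV23} the leaves are also described as the connected components of the space of weighted flags that are isomorphic to a given $(\cS,\mu)$ and whose top member lies in a given isodrast.
	This too follows from Proposition~\ref{P:Z}.
	Suppose that $\mu$ and $\mu+d\la$ lie in $\Den_\times(\cS)$, where $\la\in A$.
	They have equal integrals, hence equal signs, on every component of every $S_j$, so $\al_t:=\mu+t\,d\la$ lies in $\Den_\times(\cS)$ for $0\le t\le 1$.
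	The flow $g_t\in\Diff(\cS;\io)$ of $-Z(\al_t,\la)$ satisfies $\frac d{dt}g_t^*\al_t=0$, whence $g_1^*\al_1=\mu$.
	Thus the $\Diff(\cS;\io)$ orbit of $\mu$ is the intersection of $\Den_\times(\cS)$ with a union of cosets of $B$.
	Only finitely many cosets occur, because the group permutes the finitely many components of $S_j\setminus S_{j-1}$.
	The local trivializations of Section~\ref{SS:fol} now give the stated description.
\end{remark}

\appendix

\section{Local smooth sections}

The following complement, which is \cite[Proposition~3.10]{HV23}, was not needed above.
We include it to show that the direct approach yields this stronger form of transitivity as well.

\begin{proposition}
	Every point $x_0\in\F$ has a neighborhood $U$ in $\F$ and a smooth map $\sigma\colon U\to\Diff_c(M)$, with values in $\Ham_c(M)$, such that $\sigma(x)\cdot x_0=x$ for all $x\in U$.
\end{proposition}

\begin{proof}
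	In the proof of Proposition~\ref{P:trans}(b), the only step that is not given by a formula is the choice of $\la\in A$ with $d\la=a$.
	Suppose $\la$ can be chosen as a continuous linear function of $a\in B$.
	Then $f_t$ depends smoothly on $(t,y,a)$ and has support in a fixed compact set.
	So $\sigma:=\psi_1$ is smooth, by smooth dependence of flows on parameters.

	To make such a choice, fix $j$, and let $\io$ denote the inclusion $S_{j-1}\subseteq S_j$.
	All forms take values in $\cO_{S_j}$ or its restriction.
	Hodge theory provides, on both manifolds, a continuous linear operator $Q$ with $dQb=b$ for every exact form $b$.
	A tubular neighborhood and a cutoff function provide a continuous linear extension operator $e$ with $\io^*e=\on{id}$.
	Choose a finite dimensional space $W$ of closed $(k_j-1)$-forms on $S_j$ which $w\mapsto[\io^*w]$ maps isomorphically onto the image of $\io^*$ in cohomology.

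	If $a_j=d\ga$ with $\io^*\ga=0$, then $\io^*Qa_j$ is the pullback of the closed form $Qa_j-\ga$.
	Hence there is a unique $w\in W$, depending linearly and continuously on $a_j$, for which $\io^*(Qa_j-w)$ is exact.
	The form
	\[
		\la_j:=Qa_j-w-d\,eQ\io^*(Qa_j-w)
	\]
	satisfies $d\la_j=a_j$ and $\io^*\la_j=0$.
\end{proof}

\end{document}
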